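\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\chr}{char}

\title{A short proof of NIP transfer for Kaplansky fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jahnke and Simon showed that a separably algebraically maximal Kaplansky field of finite degree of imperfection is NIP if its residue field and value group are, even when these carry extra structure. We give a short proof from first principles, in all characteristics. NIP is obtained by counting, from a basis exchange argument. The quantifier elimination that the count needs is proved directly, by factoring polynomials in one variable. We also deduce Jahnke and Simon's characterization of NIP henselian valued fields.
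\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be a valued field with residue field $k$ and value group $\Gamma$. It is \emph{Kaplansky} if $\chr k=0$, or if $\chr k=p>0$, $\Gamma$ is $p$-divisible and $k$ has no finite extension of degree divisible by $p$. In either case $k$ is perfect and infinite. It is \emph{(separably) algebraically maximal} if it has no proper immediate (separable) algebraic extension. It has \emph{finite degree of imperfection} if $\chr K=0$ or $[K:K^p]<\infty$. These properties are preserved under elementary equivalence (see \cite[\S2]{SM1}).

A formula $\varphi(x;y)$ \emph{cuts out} the subsets $\{b\in B:\varphi(a;b)\}$ of a set $B$. It is \emph{NIP} if, for some $N$, it cuts out fewer than $2^N$ subsets of every $N$-element set. A structure is NIP if all its formulas are.

\begin{ThmA}
Let $(K,v)$ be a separably algebraically maximal Kaplansky field of finite degree of imperfection. Let $R$ be any expansion of the two-sorted structure formed by the field $k$ and the ordered group $\Gamma$, with $\infty$ adjoined. If $R$ is NIP, then so is the valued field $(K,v)$ together with the structure $R$.
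\end{ThmA}

The converse is trivial. A disjoint union of two NIP structures is NIP, so Theorem A contains the main theorem of Jahnke and Simon \cite[Theorem 3.3]{JS}, including extra structure on $k$ and on $\Gamma$. Their second main result \cite[Theorem 4.6]{JS} is deduced in Section~\ref{sec:char}. (The abstract of \cite{JS} speaks of tame fields, but the Kaplansky hypothesis in their theorem is needed. The tame field $\mathbb F_p((t^{\mathbb Q}))$ has an Artin--Schreier extension, so it is not NIP \cite{KSW}.)

\subsection*{Previous proofs}
Delon \cite{De} proved NIP transfer in residue characteristic $0$. Another proof of that case, from Pas's quantifier elimination and a classification of indiscernible sequences, is in \cite{Si}. B\'elair \cite{Be} treated algebraically maximal Kaplansky fields of characteristic $p$.

Jahnke and Simon, building on Chernikov and Hils \cite{CH}, first prove an abstract transfer criterion by enlarging an indiscernible sequence of models infinitely many times. To verify the criterion they use three further results:
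\begin{itemize}
\item the embedding and Ax--Kochen--Ershov theorems for separably tame fields \cite{Ku16,KP};
\item the uniqueness of maximal immediate algebraic extensions of Kaplansky fields \cite{KPR};
\item NIP for quantifier-free formulas of valued fields.
\end{itemize}
By the same strategy, Anscombe and Jahnke \cite{AJ} removed the finiteness assumptions from both results of \cite{JS}, and Boissonneau \cite{Bo} treated $n$-dependence.

The most recent proof is Soto Moreno's \cite{SM2}, for equal characteristic and any degree of imperfection. He points out gaps in the proofs of \cite[Lemma 3.2]{JS} and \cite[Proposition 4.1]{AJ}. He repairs them by adapting the criterion and proving that quantifier-free formulas with $\lambda$-functions are NIP.

\subsection*{What is new}
The contribution of this paper is the proof. Like \cite{JS}, it is confined to finite degree of imperfection. It has two independent parts.

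\begin{enumerate}
\item \emph{Counting} (Section~\ref{sec:count}). A linear form can be evaluated on a finite set of vectors without cancellation, in a basis chosen from that set. There are only polynomially many such bases. This gives an explicit polynomial bound on the number of subsets cut out by a formula without field quantifiers, in any valued field with an angular component. It replaces the transfer criterion, indiscernible sequences, stable embeddedness, and NIP for algebraically or separably closed valued fields.

\item \emph{Quantifier elimination} (Sections~\ref{sec:balls} and~\ref{sec:qe}). A single extension lemma replaces the usual separate treatments of henselizations, residue extensions, value group extensions and immediate extensions. It needs no ramification theory, no pseudo-Cauchy sequences, no uniqueness theorem for maximal extensions and no theory of tame fields.
\end{enumerate}

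Apart from basic facts on valuations and saturated models, the proof of Theorem A quotes four textbook results. They are the existence of angular components, the Sauer--Shelah lemma, Mac Lane's separability criterion, and the embedding test for quantifier elimination.

Several ingredients have precedents. The quantifier elimination statement is known \cite{Pa,Ku94,Be,HH,SM1}, and we prove it so that no difficulty is left in a citation. Polynomials of least degree, additive polynomials and Lemma~\ref{best} come from Kaplansky \cite{Ka}. Cancellation in Taylor sums is studied, in characteristic $0$, by Flenner \cite{Fl}. Lemma~\ref{hull} is known \cite{Ku16}. Lemma~\ref{basis} is a form of the classical maximal determinant argument, and is close to the Carath\'eodory theorem for valued fields in \cite{CM}. To my knowledge it has not been used for NIP transfer before.

\section{Counting}\label{sec:count}

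An \emph{angular component} is a homomorphism $\ac:K^\times\to k^\times$ that agrees with the residue map on elements of value $0$. We put $\ac(0)=0$. Every $\aleph_1$-saturated valued field has a cross-section, and hence an angular component \cite[\S3.3]{ADH}. NIP depends only on the theory and passes to reducts. So in Theorem A we may assume that $K$ comes with an angular component.

Write $\lead(x)=(v(x),\ac(x))$ for the \emph{leading term} of $x$. The map $\lead$ is a homomorphism from $K^\times$ onto $\Gamma\times k^\times$. For $x\neq0$, we have $\lead(y)=\lead(x)$ if and only if $v(y-x)>v(x)$.

Call a finite sum $x=\sum x_i$ \emph{clean} if $v(x_i)\ge v(x)$ for all $i$. Let $\gamma=\min v(x_i)$, and let $\sigma$ be the sum of the $\ac(x_i)$ with $v(x_i)=\gamma$. If $\gamma\ne\infty$, divide by an element of value $\gamma$ and take residues. This shows:
\begin{equation}\label{star}
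\text{the sum is clean if and only if $\gamma=\infty$ or $\sigma\ne0$, and then $\lead(x)=(\gamma,\sigma)$.}
\end{equation}

In this section $K$ is an arbitrary valued field with an angular component.

\begin{lemma}\label{basis}
Let $W$ be a finite spanning subset of $K^n$ and let $\ell:K^n\to K$ be linear. Then $W$ contains a basis $e_1,\dots,e_n$ such that, for every $w=\sum c_ie_i$ in $W$, the sum $\ell(w)=\sum c_i\ell(e_i)$ is clean.
\end{lemma}

\begin{proof}
Consider the bases in $W$ with as many vectors in $\ker\ell$ as possible. Among them choose one that maximizes
\[
\sum_{\ell(e_i)\neq0}v(\ell(e_i))\;-\;v(\det(e_1,\dots,e_n)).
\]
Suppose that $v(c_i\ell(e_i))<v(\ell(w))$ for some $w\in W$ and some $i$. Then $c_i\ne0$ and $\ell(e_i)\neq0$. Replacing $e_i$ by $w$ gives a basis and multiplies the determinant by $c_i$. If $\ell(w)=0$, the new basis has more vectors in $\ker\ell$. Otherwise the displayed quantity increases by $v(\ell(w))-v(c_i\ell(e_i))>0$. Both contradict our choice.
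\end{proof}

Call a $K$-valued function $\tau(x,y)$ of two tuples \emph{split} if it is a finite sum $\sum_i u_i(x)w_i(y)$, for some $K$-valued functions $u_i,w_i$. For example, polynomials are split.

\begin{prop}\label{count}
Suppose that $R$ is NIP. If $\theta$ is a formula of $R$ and $\tau_1,\dots,\tau_m$ are split, then
\[
\varphi(x;y):=\theta\bigl(\lead\tau_1(x,y),\dots,\lead\tau_m(x,y)\bigr)
\]
is NIP.
\end{prop}

\begin{proof}
For some $n$ we can write $\tau_j(a,b)=\ell_{j,a}(w_j(b))$, where $w_j(b)\in K^n$ and $\ell_{j,a}$ is a linear form on $K^n$. Let $B$ be a set of $N$ values of $y$. Let $W_j$ consist of $w_j(B)$ and the standard basis of $K^n$.

For each $a$ and each $j$, apply Lemma~\ref{basis} to $W_j$ and $\ell_{j,a}$ to get a basis $e_{j1},\dots,e_{jn}$. Sort the tuples $a$ into classes according to these $m$ bases. There are at most $(N+n)^{mn}$ classes.

Fix a class. The coordinates $c_{ji}(b)$ of $w_j(b)$ in the $j$th basis now do not depend on $a$, and the sums
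\[
\tau_j(a,b)=\sum_i \ell_{j,a}(e_{ji})\,c_{ji}(b)\qquad(b\in B)
\]
are clean. Put $r(a)=(\lead\ell_{j,a}(e_{ji}))_{j,i}$ and $s(b)=(\lead c_{ji}(b))_{j,i}$. By \eqref{star}, $\lead\tau_j(a,b)$ is a fixed definable function of $r(a)$ and $s(b)$. So, for $a$ in the class and $b\in B$,
\[
\varphi(a;b)\iff\theta^*(r(a);s(b)),
\]
where $\theta^*$ is a formula of $R$ depending only on $\theta$ and $n$.

Since $\theta^*$ is NIP, the Sauer--Shelah lemma \cite[Chapter 6]{Si} gives $d$ such that $\theta^*$ cuts out at most $(N+1)^d$ subsets of any set of size at most $N$. Hence $\varphi$ cuts out at most
\[
(N+n)^{mn}(N+1)^d
\]
subsets of $B$. This is less than $2^N$ for large $N$.
\end{proof}

It remains to show that, under the hypotheses of Theorem A, every formula in field variables has this form.

\section{Polynomials on balls}\label{sec:balls}

Extend $v$ to the algebraic closure $\Omega$ of $K$. Roots of polynomials are taken in $\Omega$, and \emph{integral} means of value $\ge0$. The Hasse derivatives $P_i$ of a polynomial $P$ are defined by $P(X+Y)=\sum_iP_i(X)Y^i$.

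A set $D\subseteq\Omega$ is a \emph{ball} if $x,y\in D$ and $v(z-x)\geq v(y-x)$ imply $z\in D$. For a subfield $A\subseteq\Omega$ and $a\in\Omega\setminus A$, put
\[
D(a/A)=\{x\in\Omega: v(x-a)>v(a-c)\text{ for all }c\in A\}.
\]
This is a ball that contains $a$ and is disjoint from $A$. If $x\in D(a/A)$, then $v(x-c)=v(a-c)$ for all $c\in A$, and $D(x/A)=D(a/A)$.

\begin{lemma}\label{taylor}
A nonzero $P\in A[X]$ has no root in $D(a/A)$ if and only if the Taylor sum $P(a)=\sum_iP_i(c)(a-c)^i$ is clean for some $c\in A$.
\end{lemma}

\begin{proof}
Suppose that $P=u\prod_\beta(X-\beta)$ has no root in $D(a/A)$. There are finitely many roots, so a single $c\in A$ satisfies $v(a-c)\ge v(a-\beta)$ for all of them. Then also $v(c-\beta)\ge v(a-\beta)$. Expand
\[
P(a)=u\prod_\beta\bigl((a-c)+(c-\beta)\bigr).
\]
Every term has value at least $v(P(a))$. Collecting powers of $a-c$ shows that the Taylor sum is clean.

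Conversely, suppose that the Taylor sum is clean. Its terms are not all zero, so $P(a)\neq0$. For $x\in D(a/A)$, the quotient $(x-c)/(a-c)$ has residue $1$. Comparing Taylor sums term by term gives $v(P(x)-P(a))>v(P(a))$. Hence $P(x)\ne0$.
\end{proof}

\begin{lemma}\label{best}
If $L\subseteq\Omega$ is algebraically maximal and $\alpha$ is algebraic over $L$, then $v(\alpha-c)$ attains a maximum as $c$ ranges over $L$.
\end{lemma}

\begin{proof}
Suppose not. Then $\alpha\notin L$. Replace $\alpha$ by an element of $D(\alpha/L)$ of least degree over $L$. This does not change the values $v(\alpha-c)$.

Each nonzero element of $L(\alpha)$ is $Q(\alpha)$ for some $Q\in L[X]$ of degree less than $[L(\alpha):L]$. The roots $\beta$ of $Q$ lie outside $D(\alpha/L)$. As there is no maximum, some $c\in L$ satisfies $v(\alpha-c)>v(\alpha-\beta)$ for all of them. Then $Q(c)/Q(\alpha)=\prod_\beta(c-\beta)/(\alpha-\beta)$ has residue $1$. So $L(\alpha)/L$ is a proper immediate extension, a contradiction.
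\end{proof}

\begin{lemma}\label{root}
Let $L\subseteq\Omega$ be algebraically maximal and Kaplansky, and let $D$ be a ball that meets $L$. Suppose that a nonzero $P\in L[X]$ has a root in $D$, and that each $P_i$ with $i\ge1$ is zero or has no root in $D$. Then $P$ has a root in $D\cap L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{best}, choose $c\in L$ and a root $\alpha\in D$ of $P$ with $\gamma=v(c-\alpha)$ as large as possible. If $\gamma=\infty$ we are done, so suppose that $\gamma<\infty$. Since $D$ meets $L$, the choice of $c$ gives $c\in D$. Hence $D$ contains every $x$ with $v(x-c)\ge\gamma$. By maximality, every root $\beta$ of $P$ therefore has $v(c-\beta)\le\gamma$.

Take any $d\in\Omega$ of value $\gamma$. The polynomial
\[
G(X)=\frac{P(c+dX)}{P(c)}=\prod_\beta\Bigl(1+\frac{dX}{c-\beta}\Bigr)
\]
has integral coefficients. Its reduction $g$ is nonconstant, and $g(0)=1$.

For $i\geq1$, the polynomial $G_i=d^iP_i(c+dX)/P(c)$ is zero or has no integral root. In the latter case $G_i=G_i(0)\prod_\eta(1-X/\eta)$ with all $v(\eta)<0$. In both cases its reduction $g_i$ is constant. Therefore
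\[
g(X+Y)=g(X)+\sum_{i\geq1}g_i(0)Y^i=g(X)+g(Y)-1 .
\]
So $g-1$ is an additive polynomial. Its degree $q$ is $1$ in residue characteristic $0$, and a power of $p$ in residue characteristic $p$.

The coefficient $d^qP_q(c)/P(c)$ of $G$ has value $0$. Thus $q\gamma\in vL$, and so $\gamma\in vL$. We may therefore take $d\in L$, and then $g$ has coefficients in the residue field $k_L$ of $L$.

An irreducible factor of $g$ over $k_L$ has degree invertible in $k_L$. The mean of its roots lies in $k_L$. This mean is a root of $g$, because $g-1$ is linear over the prime field. Lift it to $z\in L$. Then some factor of $G(z)$ has positive value, that is, $v(c+dz-\beta)>v(c-\beta)$ for some root $\beta$. This forces $v(c-\beta)=v(dz)\geq\gamma$. So $\beta\in D$ and $v(c+dz-\beta)>\gamma$, contradicting the choice of $\gamma$.
\end{proof}

\begin{lemma}\label{hull}
Let $K$ be separably algebraically maximal and Kaplansky, and let $L$ be its perfect hull. Then $L/K$ is immediate, $L$ is algebraically maximal, and $K$ is dense in $L$.
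\end{lemma}

\begin{proof}
We may assume that $K$ is imperfect, of characteristic $p$. Then $v$ is nontrivial, since $k$ is perfect. The extension $L/K$ is immediate because $\Gamma$ is $p$-divisible and $k$ is perfect.

Suppose that $L(\alpha)/L$ is algebraic and immediate. Choose a power $q$ of $p$ with $\alpha^q$ separable over $K$. Then $K(\alpha^q)/K$ is immediate, so $\alpha^q\in K$ and $\alpha\in L$.

For density it suffices, after scaling, to approximate an integral $b\in L$. Choose a power $q>1$ of $p$ with $b^q\in K$, and let $\varepsilon\in K^\times$ be integral. The polynomial $P=X^q-\varepsilon X-b^q$ has $P_i$ constant for all $i\geq 1$. By Lemma~\ref{root} with $D=\Omega$, it has a root $x\in L$. This root is integral, and it lies in $K$ because $P$ is separable. Finally $q\,v(x-b)=v(\varepsilon x)\ge v(\varepsilon)$, which can be made arbitrarily large.
\end{proof}

\section{Quantifier elimination and the proof of Theorem A}\label{sec:qe}

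We use the ring language on $K$, the maps $v$ and $\ac$, and a predicate for each formula of $R$. If $\chr K=p>0$, we also name a basis $t_1,\dots,t_r$ of $K$ over $K^p$, and the definable functions $\lambda_i$ given by
\[
x=\sum_{i=1}^r\lambda_i(x)^p\,t_i .
\]
Let $T$ be the complete theory, in this language, of the structure in Theorem A.

\begin{prop}\label{qe}
$T$ eliminates quantifiers.
\end{prop}

We apply the embedding test. Let $(K,R)$ and $(K',R')$ be models of $T$, the second $|K|^+$-saturated. We must extend a given embedding of a substructure of $(K,R)$ into $(K',R')$ to all of $(K,R)$.

On the sorts of $R$ the given map is partial elementary, so it extends to an elementary embedding $\rho:R\to R'$. Fix $\rho$. Let $L$ and $L'$ be the perfect hulls of $K$ and $K'$. They are immediate extensions, so the angular components extend uniquely to them. For a subfield $A\subseteq L$, call a field embedding $f:A\to L'$ \emph{compatible} if $\lead(fx)=\rho(\lead x)$ for all $x\in A$.

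\begin{lemma}\label{extend}
Let $f:A\to L'$ be compatible, with no compatible extension to a proper algebraic extension of $A$ in $L$. Then each $a\in L\setminus A$ is transcendental over $A$, and $f$ has a compatible extension to $A(a)$ that sends $a$ into $K'$.
\end{lemma}

\begin{proof}
We first find $a'\in K'$ such that
\begin{equation}\label{linear}
\lead(a'-fc)=\rho(\lead(a-c))\quad\text{for all }c\in A.
\end{equation}
For a single $c$, this condition defines an open ball in $L'$. By density its trace $U_c$ on $K'$ is a nonempty open ball of $K'$, so it is definable in $K'$. If $v(a-c)\ge v(a-c_1)$, then the sum $a-c_1=(a-c)+(c-c_1)$ is clean, and \eqref{star} gives $U_c\subseteq U_{c_1}$. Thus the sets $U_c$ form a chain. By saturation they have a common point $a'$. Note that $a'\notin fA$, by \eqref{linear}.

Put $D=D(a/A)$ and $D'=D(a'/fA)$, the latter in an algebraic closure of $K'$. Let $P\in A[X]$ be nonzero. By \eqref{linear}, $\rho$ sends the leading term of $P_i(c)(a-c)^i$ to that of $(fP)_i(fc)(a'-fc)^i$. So Lemma~\ref{taylor} and \eqref{star} give:
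\begin{equation}\label{poly}
\begin{gathered}
\text{$P$ has no root in $D$ if and only if $fP$ has no root in $D'$,}\\
\text{and in that case }\lead\bigl((fP)(a')\bigr)=\rho\bigl(\lead P(a)\bigr).
\end{gathered}
\end{equation}
Condition \eqref{linear}, and hence \eqref{poly}, remains true if we replace $a$ and $a'$ by any $b\in D\cap L$ and $b'\in D'\cap L'$.

Suppose that some nonzero $P\in A[X]$ has a root in $D$, and take $P$ of least degree. It is irreducible. By \eqref{poly}, $fP$ has least degree among the nonzero polynomials over $fA$ with a root in $D'$. The $P_i$ with $i\geq1$ have smaller degree than $P$. So Lemma~\ref{root}, which applies to $L$ and $L'$ by Lemma~\ref{hull}, gives a root $b\in D\cap L$ of $P$ and a root $b'\in D'\cap L'$ of $fP$. Extend $f$ to $A(b)$ by $b\mapsto b'$. This extension is compatible, by \eqref{poly} for $b,b'$ and the polynomials of degree less than $\deg P$. Since $b\notin A$, this contradicts the hypothesis.

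So no nonzero polynomial over $A$ has a root in $D$. In particular $a$ is transcendental over $A$. By \eqref{poly}, $a'$ is transcendental over $fA$, and $a\mapsto a'$ defines a compatible extension.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{qe}]
The field part of the given embedding extends to the fraction field $A$ of its domain. This gives a compatible map $f:A\to K'$.

The extension $K/A$ is separable. Indeed, in characteristic $p$, the identity $\lambda_i(x/y)=\lambda_i(xy^{p-1})/y$ shows that $A$ is closed under the $\lambda_i$. So $t_1,\dots,t_r$ is a basis of $A$ over $A^p$ that remains independent over $K^p$. Thus $A$ and $K^p$ are linearly disjoint over $A^p$.

Let $B\subseteq K$ be a finitely generated field extension of $A$. By Mac Lane's criterion, $B$ is separable algebraic over $A(x_1,\dots,x_n)$ for some transcendence basis $x_1,\dots,x_n$ of $B/A$.

By Zorn's lemma, extend $f$ compatibly as far as possible within the algebraic closure of its domain in $L$. By Lemma~\ref{extend}, extend it further to $x_1$, with $fx_1\in K'$. Repeat these two steps for $x_2,\dots,x_n$, and apply Zorn's lemma once more. By Lemma~\ref{extend}, the final domain is relatively algebraically closed in $L$, so it contains $B$. The field $fB\subseteq L'$ is separable algebraic over $f(A(x_1,\dots,x_n))\subseteq K'$. As $L'/K'$ is purely inseparable, $fB\subseteq K'$.

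Thus the original $f$ has a compatible extension $B\to K'$ for every such $B$. By saturation it has a compatible extension $K\to K'$. This map preserves the constants $t_i$, so it commutes with the $\lambda_i$. Together with $\rho$ it is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every term $\tau(x,y)$ of the field sort is split. Indeed, the split functions form a ring containing the variables and the constants. This ring is closed under each $\lambda_i$, because $\lambda_i$ is additive and
\[
\lambda_i(uw)=\sum_{j,l}\lambda_i(t_jt_l)\,\lambda_j(u)\,\lambda_l(w).
\]
An equation $\tau=0$ can be written $v(\tau)=\infty$. So by Proposition~\ref{qe}, every formula $\varphi(x;y)$ in field variables is equivalent to one of the form in Proposition~\ref{count}, and is therefore NIP. Variables of the other two sorts can be replaced by field variables, since $v$ and $\ac$ are surjective.
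\end{proof}

\section{The characterization theorem}\label{sec:char}

We now deduce the second main result of \cite{JS}. First we recall its terminology. Let $(K,v)$ be henselian with $\chr k=p>0$. Let $I$ be the interval $[-v(p),v(p)]$ of $\Gamma$, read as $\Gamma$ if $\chr K=p$. If $\chr K=0$, let $\Delta_0$ be the largest convex subgroup not containing $v(p)$. Then $(K,v)$ is
\begin{itemize}
\item \emph{roughly $p$-divisible} if $I\subseteq p\Gamma$;
\item \emph{finitely ramified} if $\chr K=0$ and $I$ is finite;
\item \emph{finitely ramified by $p$-divisible} if $\chr K=0$, $\Delta_0$ is $p$-divisible, and the coarsening with value group $\Gamma/\Delta_0$ is finitely ramified.
\end{itemize}
It is \emph{roughly separably tame} if all of the following hold:
\begin{itemize}
\item $k$ is perfect and $(K,v)$ is separably algebraically maximal;
\item $(K,v)$ is roughly $p$-divisible or finitely ramified by $p$-divisible;
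\item if $k$ is finite, then $(K,v)$ is finitely ramified.
\end{itemize}
Every henselian field of residue characteristic $0$ counts as roughly separably tame.

\begin{ThmB}
Let $(K,v)$ be a nontrivially valued henselian field of finite degree of imperfection. In mixed characteristic $(0,p)$, assume that $K^\times/(K^\times)^p$ is finite. Then $(K,v)$ is NIP if and only if $k$ is NIP and $(K,v)$ is roughly separably tame.
\end{ThmB}

Nontriviality is implicit in \cite{JS}, and it is necessary. A trivially valued finite field is NIP but not roughly separably tame.

We use the following facts, all of which are also used in \cite{JS}.
\begin{itemize}
\item[(F1)] Ordered abelian groups are NIP \cite{GS}. So for pure value groups, Theorem A only requires the residue field to be NIP.
\item[(F2)] An infinite NIP field of characteristic $p$ has no finite separable extension of degree divisible by $p$ \cite[Corollary 4.4]{KSW}.
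\item[(F3)] If $(K,v)$ is NIP, so is the residue field of any coarsening of $v$. This follows from Shelah's expansion theorem \cite[Corollary 3.24]{Si}, since convex subgroups are externally definable.
\item[(F4)] The valued field $\mathbb Q_p$ is NIP \cite[Corollaire 7.5]{Be}. Hence so are its finite extensions.
\item[(F5)] A finite extension of a henselian field has degree $ef\delta$, where $e$ is the ramification index and $f$ the residue degree. Here $\delta$ is a power of $p$ in residue characteristic $p$, and $\delta=1$ in residue characteristic $0$ (Ostrowski; see \cite[Theorem 3.3.3]{EP}). Also $\delta=1$ over a spherically complete field.
\end{itemize}
The forward implication follows the ideas of \cite{KSW}, \cite{Jo} and \cite{JS}. The converse needs neither the expansion result \cite[Proposition 2.5]{JS} nor a transfer theorem for finitely ramified fields with infinite residue field.

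\begin{proof}[Proof of Theorem B]
If $(K,v)$ is NIP, then so is the interpretable field $k$. In residue characteristic $0$, $(K,v)$ is algebraically maximal by (F5), so Theorem A gives the result.

\medskip\noindent\emph{Characteristic $p$.}
Suppose that $k$ is NIP and $(K,v)$ is roughly separably tame. Then $k$ is infinite and perfect, and $\Gamma$ is $p$-divisible. So $(K,v)$ is Kaplansky by (F2), and Theorem A applies.

Conversely, let $(K,v)$ be NIP. By (F2) and (F5) it is separably algebraically maximal. By (F2), each $X^p-\varepsilon X-b\in K[X]$ with $\varepsilon\neq0$ has a root in $K$, namely the mean of the roots of an irreducible factor. Taking $\varepsilon=1$ shows that $x\mapsto x^p-x$ is surjective on $k$, so $k$ is infinite. Letting $v(\varepsilon)$ grow shows, as in Lemma~\ref{hull}, that $K$ is dense in $K^{1/p}$. So $\Gamma$ is $p$-divisible and $k$ is perfect.

\medskip\noindent\emph{Mixed characteristic.}
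Let $\Delta$ be the smallest convex subgroup containing $v(p)$. Decompose $v$ into henselian places, labelled by their value groups:
\[
K\xrightarrow{\ \Gamma/\Delta\ }F\xrightarrow{\ \Delta/\Delta_0\ }E\xrightarrow{\ \Delta_0\ }k .
\]
Here $\chr F=0$ and $\chr E=p$. Let $u$ be the valuation of the place $F\to k$, and let $\mathfrak m$ be the maximal ideal of the place $K\to E$. We make four observations.

\begin{itemize}
\item[(a)] \emph{$E$ is perfect.} The group $E^\times/(E^\times)^p$ is a subquotient of $K^\times/(K^\times)^p$, so it is finite. If $E$ were imperfect, this group would be a projective space of positive dimension over the infinite field $E^p$.

\item[(b)] \emph{If $\Delta/\Delta_0\cong\mathbb Z$, then $E$ is finite, and so $\Delta_0=0$.} A $p$th power in $1+\mathfrak m$ is the $p$th power of an element of $1+\mathfrak m$, so it lies in $1+\mathfrak m^2$. Hence $(1+\mathfrak m)/(1+\mathfrak m^2)$ is finite. As $\mathfrak m$ is principal, this group is isomorphic to $(E,+)$.

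\item[(c)] \emph{$(K,v)$ is algebraically maximal if and only if $(F,u)$ is.} For the place $K\to F$, the finite extensions of $K$ with unchanged value group correspond to the finite extensions of $F$, with the same degree by (F5). Those that are immediate for $v$ correspond to those that are immediate for $u$.

\item[(d)] \emph{If $(F,u)$ is NIP, so is $(K,v)$.} Apply Theorem A to the place $K\to F$, with the valuation ring of $u$ as extra structure on $F$.
\end{itemize}

By (b), ``finitely ramified by $p$-divisible'' is here equivalent to ``finitely ramified''. So all conditions in the theorem are preserved under elementary equivalence, and we may assume that $(K,v)$ is $\aleph_1$-saturated. A standard consequence is that the rank one place $F\to E$ is spherically complete, with value group $\mathbb Z$ or $\mathbb R$ \cite{AK}.

Suppose that this group is $\mathbb Z$. By (b), $k=E$ is finite, $v$ is finitely ramified, and $F$ is a finite extension of $\mathbb Q_p$. Both sides of the equivalence then hold, by (c), (d) and (F4).

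Suppose that it is $\mathbb R$. Then $v$ is not finitely ramified. If $k$ is NIP and $(K,v)$ is roughly separably tame, then $k$ is infinite and perfect, and $\Delta$ is $p$-divisible. By (F2) and (c), $(F,u)$ is Kaplansky and algebraically maximal. It is NIP by Theorem A, so $(K,v)$ is NIP by (d).

Conversely, let $(K,v)$ be NIP. For each $n$ there is $\gamma>0$ with $n\gamma<v(p)$, so $\Delta_0\ne0$ by saturation. Hence $E$ is infinite. By (a), (F2) and (F3), $E$ has no finite extension of degree divisible by $p$. By (F5), applied to $F\to E$, neither does $F$.

It follows from (F5) that $(F,u)$ is algebraically maximal, and so is $(K,v)$ by (c). Every element of $F$ is a $p$th power, since $X^p-b$ is irreducible when it has no root. So $\Delta$ is $p$-divisible and $k$ is perfect. Finally $k$ is infinite, because a finite field has an extension of degree $p$, which would lift to $F$. Thus $(K,v)$ is roughly separably tame.
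\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} S. Anscombe and F. Jahnke, \emph{Characterizing NIP henselian fields}, J. London Math. Soc. 109 (2024); arXiv:1911.00309.

\bibitem{AK} S. Anscombe and F.-V. Kuhlmann, \emph{Notes on extremal and tame valued fields}, J. Symb. Log. 81 (2016), 400--416.

\bibitem{ADH} M. Aschenbrenner, L. van den Dries and J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Studies 195, Princeton, 2017.

\bibitem{Be} L. B\'elair, \emph{Types dans les corps valu\'es munis d'applications coefficients}, Illinois J. Math. 43 (1999), 410--425.

\bibitem{Bo} B. Boissonneau, \emph{NIP$_n$ CHIPS}, arXiv:2401.04697.

\bibitem{CH} A. Chernikov and M. Hils, \emph{Valued difference fields and NTP$_2$}, Israel J. Math. 204 (2014), 299--327.

\bibitem{CM} A. Chernikov and A. Mennen, \emph{Combinatorial properties of non-archimedean convex sets}, arXiv:2109.04591.

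\bibitem{De} F. Delon, \emph{Types sur $\mathbb C((X))$}, Groupe d'\'etude de th\'eories stables 2 (1978/79), exp. 5, Paris, 1981.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{Fl} J. Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symb. Log. 76 (2011), 1240--1260.

\bibitem{GS} Y. Gurevich and P. H. Schmitt, \emph{The theory of ordered abelian groups does not have the independence property}, Trans. Amer. Math. Soc. 284 (1984), 171--182.

\bibitem{HH} Y. Halevi and A. Hasson, \emph{Eliminating field quantifiers in strongly dependent henselian fields}, Proc. Amer. Math. Soc. 147 (2019); arXiv:1707.03188.

\bibitem{JS} F. Jahnke and P. Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020), 167--178; arXiv:1606.08472.

\bibitem{Jo} W. Johnson, \emph{On dp-minimal fields}, arXiv:1507.02745.

\bibitem{KSW} I. Kaplan, T. Scanlon and F. O. Wagner, \emph{Artin--Schreier extensions in NIP and simple fields}, Israel J. Math. 185 (2011), 141--153.

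\bibitem{Ka} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{Ku94} F.-V. Kuhlmann, \emph{Quantifier elimination for henselian fields relative to additive and multiplicative congruences}, Israel J. Math. 85 (1994), 277--306.

\bibitem{Ku16} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. 719 (2016), 1--43.

\bibitem{KP} F.-V. Kuhlmann and K. Pal, \emph{The model theory of separably tame valued fields}, J. Algebra 447 (2016), 74--108.

\bibitem{KPR} F.-V. Kuhlmann, M. Pank and P. Roquette, \emph{Immediate and purely wild extensions of valued fields}, Manuscripta Math. 55 (1986), 39--67.

\bibitem{Pa} J. Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989), 137--172.

\bibitem{Si} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge, 2015.

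\bibitem{SM1} P. A. Soto Moreno, \emph{Relative quantifier elimination for separable-algebraically maximal Kaplansky fields}, arXiv:2505.07418.

\bibitem{SM2} P. A. Soto Moreno, \emph{On some NIP fragments of fields}, arXiv:2602.03261.

\end{thebibliography}

\end{document}
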